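\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\pd}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\Nw}{N_{\mathrm w}}
\newcommand{\Ns}{N_{\mathrm s}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{On the discrete Dirac spectrum in the zero-gravity\\ Kerr--Newman spacetime for arbitrary\\ ring radius and coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bound states of a Dirac electron in the zero-$G$ Kerr--Newman spacetime are classified by winding numbers for every ring radius $a>0$ and every coupling constant $\ga<0$. The energy levels that pass through zero as $\ga$ varies are listed exactly. The hydrogen-like enumeration of the positive levels, previously known for $a<1-1/\sqrt2$ and $|\ga|<\frac12$, is shown to hold for all $a>0$ if and only if $|\ga|<g_*$, where $0.9999<g_*<1$. Thus it holds for all ring radii precisely when the atomic number satisfies $Z\le137$. Beyond an explicit coupling strength, which depends on the angular quantum numbers, it is replaced by a different enumeration.
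\end{abstract}

\tableofcontents

\section{Introduction}

Dirac's equation on the Kerr--Newman spacetimes separates into an angular and a radial system of ordinary differential equations \cite{Chandra,Page}. Neither system can in general be solved in closed form, and each contains the eigenvalue of the other. The zero-gravity limit of these spacetimes (z$G$KN) is flat and static, with two sheets joined through a charged ring of radius $a$. On this background Kiessling and Tahvildar-Zadeh \cite{KTZ} proved that the Dirac hamiltonian is essentially self-adjoint for every value of the electric coupling constant $\ga$. They also showed that its spectrum is symmetric about zero, that its essential spectrum is $\R\setminus(-1,1)$ in units of the electron's rest energy, and that the gap contains an eigenvalue when $a$ and $\ga$ are suitably small.

Kiessling, Ling and Tahvildar-Zadeh \cite{KLT} then labeled the positive-energy bound states by an azimuthal quantum number $\ka\in\Z+\frac12$ and two winding numbers $N_\Theta$, $N_\Om$. For $0<a<1-1/\sqrt2$ and $-\frac12<\ga<0$ they proved that the labels which occur are those of the Dirac hydrogen problem. They expected that these restrictions are not optimal and asked for sharp results. Their numerics also showed low-lying eigenvalues that oscillate, while staying positive, when $|\ga|$ grows past $1$. To our knowledge the parameter range of \cite{KLT} has not been enlarged since. Winding numbers have meanwhile been used for the Dirac operator with anomalous magnetic moment on the Reissner--Weyl--Nordstr\"om spacetime \cite{KKLT}, and on Minkowski spacetime in \cite{Pair}, where zero-energy states are paired by polynomial intertwiners.

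In this paper we remove both restrictions. If the whole gap $(-1,1)$ is taken into account, then every triple $(\ka,N_\Theta,N_\Om)$ occurs exactly once, whatever $a$ and $\ga$ are. The main difficulty is to decide which of these levels are positive, that is, to control the bound states of energy zero. The potential is attractive on one sheet and repulsive on the other, so the eigenvalues need not be monotone in $\ga$. We show that for given $\ka$ and $N_\Theta$ only an explicit finite set of levels ever reaches zero, and that each of them does change sign. We then determine the optimal bound on $\ga$ in the theorem of \cite{KLT}, both for each radius admitted there and uniformly over all $a>0$. One might expect the uniform bound to be the critical value $|\ga|=1$ of the Dirac--Coulomb problem. It is in fact smaller, though by less than $10^{-4}$.

The Pr\"ufer variables, the use of barriers, and the derivative estimates in section \ref{sec:label} come from \cite{KTZ,KLT}. The main new ingredient is an argument at zero energy in which the radial system is Laplace transformed and a conserved flux is computed in two ways. This strategy is modeled on Whiting's proof of mode stability for the Kerr black hole \cite{Whiting}. Here it shows that a zero-energy state forces a certain polynomial of degree $2|\ka|$ in $\ga$ to be positive. The roots of this polynomial are radial analogs of the monodromy eigenvalues that Batic, Schmid and Winklmeier \cite{BSW} found for the angular equation.

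The results are stated in section \ref{sec:main} and proved in section \ref{sec:proof}. In section \ref{sec:hyd} they are translated into spectroscopic language.

\section{Statement of problem and main results}\label{sec:main}

\subsection{The Pr\"ufer transformed system}

We set $\hbar=c=m=1$ and use the conventions of \cite[section 2]{KLT}. Let $a>0$, $\ga<0$, and $\varpi=\sqrt{r^2+a^2}$, where $r\in\R$ and $\theta\in(0,\pi)$ are oblate spheroidal coordinates. Up to a fixed diagonal matrix factor, a separated solution of energy $E$ has the form
\[
R(r)S(\theta)e^{-i(Et-\ka\varphi)}
\Big(\cos\tfrac\Theta2\,e^{-i\Om/2},\ \sin\tfrac\Theta2\,e^{i\Om/2},\ \cos\tfrac\Theta2\,e^{i\Om/2},\ \sin\tfrac\Theta2\,e^{-i\Om/2}\Big)^T
\]
with $\ka\in\Z+\half$. For some separation constant $\la\in\R$, the angles $\Om(r)$ and $\Theta(\theta)$ satisfy
\begin{align}
\Om'&=\frac{2r}{\varpi}\cos\Om+\frac{2\la}{\varpi}\sin\Om+2\,\frac{a\ka+\ga r}{\varpi^2}-2E,\label{Om}\\
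\Theta'&=-2a\cos\theta\cos\Theta+2\Big(aE\sin\theta-\frac{\ka}{\sin\theta}\Big)\sin\Theta+2\la,\label{Th}
\end{align}
and the amplitudes are obtained from
\begin{equation}\label{RS}
\begin{aligned}
(\ln R)'&=\frac r\varpi\sin\Om-\frac\la\varpi\cos\Om,\\
(\ln S)'&=-a\cos\theta\sin\Theta-\Big(aE\sin\theta-\frac\ka{\sin\theta}\Big)\cos\Theta .
\end{aligned}
\end{equation}

Let $|E|<1$. As in \cite{KTZ,KLT}, the \emph{bound states} are the separated solutions for which both angles are saddles connectors. This means that, after adding multiples of $2\pi$,
\begin{gather}
\Om(-\infty)=-\pi+\arccos E,\qquad \Om(+\infty)=-\arccos E-2\pi N_\Om,\label{bcOm}\\
\Theta(0)=\begin{cases}0,&\ka>0,\\ \pi,&\ka<0,\end{cases}\qquad \Theta(\pi)=\Theta(0)-(2N_\Theta+1)\pi,\label{bcTh}
\end{gather}
for integers $N_\Om$ and $N_\Theta$, the \emph{winding numbers}. These conditions select the amplitudes that decay at both ends. We call the pair $(\ka,N_\Theta)$ a \emph{channel}.

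\subsection{Statement of main results}

\begin{thm}\label{thm1}
Let $a>0$, $\ga<0$ and $\ka\in\Z+\half$. For every $(N_\Theta,N_\Om)\in\Z^2$ there is, up to a constant factor, exactly one bound state with these winding numbers. Its energy $E_{\ka,N_\Theta,N_\Om}\in(-1,1)$ is smooth in $(a,\ga)$, is strictly increasing in $N_\Om$, and tends to $\pm1$ as $N_\Om\to\pm\infty$. Moreover
\begin{equation}\label{sym}
E_{-\ka,\,-1-N_\Theta,\,-N_\Om}=-E_{\ka,N_\Theta,N_\Om}.
\end{equation}
\end{thm}

We say that a channel has \emph{threshold} $N$ if its energies are positive for $N_\Om\ge N$ and negative for $N_\Om<N$. The thresholds that occur at weak and at strong coupling are
\[
\Nw:=\begin{cases}0,&N_\Theta\ge0,\\ 1,&N_\Theta\le-1,\end{cases}\qquad\qquad \Ns:=\half-\ka .
\]

\begin{thm}\label{thm2}
Fix $a>0$ and a channel $(\ka,N_\Theta)$. Let $\la$ be the unique number for which \eqref{Th}, \eqref{bcTh} is solvable at $E=0$. Then $|\la|>|\ka|$, and $\la<0$ if and only if $N_\Theta\ge0$. Furthermore:
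\begin{itemize}
\item[\rm(i)] The channel has threshold $\Nw$ if $0<|\ga|\le\sqrt{\la^2-\ka^2}$. It has threshold $\Ns$ if
\[
|\ga|\ \ge\ |\la|+a+\big(|\ka|-\half\big)\sqrt{a/|\la|}.
\]
\item[\rm(ii)] For every $\ga<0$, the energy $E_{\ka,N_\Theta,N_\Om}$ is positive if $N_\Om\ge\max\{\Nw,\Ns\}$, and it is negative if $N_\Om<\min\{\Nw,\Ns\}$.
\item[\rm(iii)] If $\ka\la>0$, there is a critical coupling $g_c>0$ such that the channel has threshold $\Nw$ if and only if $|\ga|<g_c$.
\end{itemize}
In particular, $E_{\ka,N_\Theta,N_\Om}$ vanishes for some $\ga<0$ if and only if
\[
\min\{\Nw,\Ns\}\le N_\Om<\max\{\Nw,\Ns\}.
\]
\end{thm}

Call the spectrum \emph{hydrogenic} at $(a,\ga)$ if every channel has threshold $\Nw$. By \eqref{sym}, this is equivalent to saying that, for every $\ka$, a bound state with $E\in(0,1)$ exists exactly when $N_\Theta\ge0$, $N_\Om\ge0$ or $N_\Theta\le-1$, $N_\Om\ge1$. So \cite[Theorem 2.1]{KLT} states that the spectrum is hydrogenic for $a<1-1/\sqrt2\approx0.293$ and $|\ga|<\frac12$.

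\begin{thm}\label{thm3}
Let $g_c(a)$ be the critical coupling of the channel $(\half,-1)$. Then $g_c(a)<a+\sqrt{1+a+a^2}$, and the following hold.
\begin{itemize}
\item[\rm(i)] Suppose $a\le\frac3{10}$ or $|\ga|\le1$. Then the spectrum is hydrogenic if and only if $|\ga|<g_c(a)$.
\item[\rm(ii)] The minimum $g_*:=\min_{a>0}g_c(a)$ exists and satisfies $0.9999<g_*<1$. The spectrum is hydrogenic for all $a>0$ if and only if $|\ga|<g_*$.
\end{itemize}
\end{thm}

\section{Proofs of the theorems}\label{sec:proof}

We begin with a symmetry. If $(\Om,\Theta)$ solves \eqref{Om}, \eqref{Th}, \eqref{bcOm}, \eqref{bcTh}, then so does $\big(\Om(-r)+2\pi N_\Om,\ \pi-\Theta(\theta)\big)$, with
\begin{equation}\label{flip}
(E,\la,\ka,N_\Theta,N_\Om)\quad\text{replaced by}\quad(-E,-\la,-\ka,-1-N_\Theta,-N_\Om).
\end{equation}
This sends $\Nw$ to $1-\Nw$ and $\Ns$ to $1-\Ns$. It therefore suffices to treat channels with $\ka>0$, and \eqref{sym} will follow from uniqueness.

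\subsection{Distinguished solutions and barriers}

Equation \eqref{Om} in the variable $x=r$, and equation \eqref{Th} in the variable $x=\ln\tan\frac\theta2$, have the form
\[
y'=F(x,y)=f_0(x)+f_1(x)\cos y+f_2(x)\sin y,\qquad x\in\R .
\]
The coefficients and their derivatives with respect to the parameters converge as $x\to\pm\infty$, locally uniformly in the parameters. The boundary values $y_\pm$ in \eqref{bcOm}, \eqref{bcTh} are zeros of $F(\pm\infty,\cdot)$ at which $\pm\pd_yF>0$.

\begin{lem}\label{barrier}
There are unique solutions $y^\pm$ with $y^\pm(\pm\infty)=y_\pm$. They depend smoothly on the parameters, and for any parameter $\mu$,
\begin{equation}\label{var}
\pd_\mu y^\pm(x)=\int_{\pm\infty}^x\exp\Big(\int_s^x\pd_yF\Big)\,\pd_\mu F\big(s,y^\pm(s)\big)\,ds .
\end{equation}
Let $\psi$ be continuous and piecewise $C^1$, with a finite limit at the relevant end, and put $D\psi:=F(x,\psi)-\psi'$.
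\begin{itemize}
\item[\rm(a)] If $D\psi\le0$ on $(-\infty,x_0]$ and $\psi(-\infty)\ge y_-$, then $\psi(x_0)\ge y^-(x_0)$.
\item[\rm(b)] If $D\psi\le0$ on $[x_0,\infty)$ and $\psi(+\infty)\le y_+$, then $\psi(x_0)\le y^+(x_0)$.
\end{itemize}
The conclusions are strict unless $D\psi\equiv0$. Both statements also hold with all inequalities reversed.
\end{lem}

\begin{proof}
We treat $y^-$; the other case follows by reflection. Put $b=-\pd_yF(-\infty,y_-)>0$. For $v=y-y_-$ the problem is equivalent to
\[
v(x)=\int_{-\infty}^xe^{-b(x-s)}\big[F(s,y_-+v(s))+bv(s)\big]\,ds .
\]
If $x_1$ is sufficiently negative, the right side is a contraction on a small ball of continuous functions on $(-\infty,x_1]$ that vanish at $-\infty$, and it is smooth in the parameters. This gives existence, uniqueness and smoothness. The derivative $\pd_\mu y^-$ is the solution of the variational equation that is bounded at $-\infty$, which is \eqref{var}.

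The difference $v=\psi-y^-$ satisfies $v'=\beta v-D\psi$, where $\beta(x)$ is the mean of $\pd_yF$ between $y^-$ and $\psi$. Hence
\[
v(x_0)=e^{\int_x^{x_0}\beta}\,v(x)-\int_x^{x_0}e^{\int_s^{x_0}\beta}\,D\psi(s)\,ds .
\]
If $\psi(-\infty)>y_-$, the first term is positive for very negative $x$. If $\psi(-\infty)=y_-$, then $\beta\to-b$ and the first term tends to zero as $x\to-\infty$. This proves (a), and the reversed version is proved in the same way.
\end{proof}

We refer to $\psi$ as a \emph{barrier}. The sign of $D\psi$ is unaffected by increasing changes of the independent or the dependent variable. By \eqref{RS}, the exponential in \eqref{var} equals $R(s)^2/R(x)^2$ for the $\Om$ equation and $S(s)^2/S(x)^2$ for the $\Theta$ equation.

\subsection{The $\Theta$ system}

The first part of the next proposition is known \cite{BSW,KLT}. We include the short proof because it also yields the bounds that we need at $E=0$.

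\begin{prop}\label{ang}
Let $\ka>0$ and $|E|\le1$. For each $N\in\Z$ there is a unique $\la_N(E)$ for which \eqref{Th}, \eqref{bcTh} is solvable with $N_\Theta=N$. It is smooth in $(a,E)$, strictly decreasing in $N$, and $|\pd_E\la_N|<a$. At $E=0$, with $k=\ka+\half$, we have
\begin{itemize}
\item[\rm(a)] $\la_0<-\ka$ and $\la_{-1}>k$;
\item[\rm(b)] $\la_0^2\ge k^2-a$ and $\la_{-1}^2\le k^2+a+a^2$;
\item[\rm(c)] $\la_{-1}\ge\frac98$ if $\ka=\half$ and $a\ge\frac38$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Theta^-$ be the solution with $\Theta^-(0)=0$. The solution tending to $-\pi$ at $\theta=\pi$ is $-\pi-\Theta^-(\pi-\theta)$. So \eqref{bcTh} holds if and only if
\[
\Theta^-(\pi/2)=-\pi/2-\pi N .
\]
By \eqref{var}, the left side has positive $\la$-derivative. For $j\in\Z$ the barrier $\psi=j\theta$ satisfies $|D\psi-2\la|\le4a+(2\ka+1)|j|$, so the left side tends to $\pm\infty$ as $\la\to\pm\infty$. This gives existence, uniqueness, smoothness and monotonicity, also for $a=0$. Let $\langle\cdot\rangle$ denote the average over $(0,\frac\pi2)$ with weight $S^2d\theta$. Then \eqref{var} gives $\pd_E\la_N=-a\langle\sin\theta\sin\Theta\rangle$, which is less than $a$ in absolute value. Now let $E=0$.

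(a) For $\la=-\ka$ the barrier $\psi=-\frac\pi2$ has $D\psi=2\ka/\sin\theta-2\ka\ge0$, so $\Theta^-(\frac\pi2)>-\frac\pi2$. For $\la=k$ the barrier $\psi=\theta$ has $D\psi=-2a\cos^2\theta\le0$, so $\Theta^-(\frac\pi2)<\frac\pi2$.

(b) By \eqref{var}, $\pd_a\la_N=\langle\cos\theta\cos\Theta\rangle$. Integrating
\[
(S^2\cos\theta\sin\Theta)'=S^2\big(2\la\cos\theta\cos\Theta-2a\cos^2\theta-\sin\theta\sin\Theta\big)
\]
over $(0,\frac\pi2)$ gives $\pd_a\la_N^2=\langle\sin\theta\sin\Theta+2a\cos^2\theta\rangle\in[-1,1+2a]$. At $a=0$ the solutions $\Theta=\pm\theta$ show that $\la_{-1}=k$ and $\la_0=-k$. Now integrate in $a$.

(c) Take $\la=\frac98$ and $\psi=\theta-\frac14\sin\theta\cos\theta$ on $(0,\frac\pi2]$. Then $\cos\psi\ge\cos\theta$ and $\sin\theta-\sin\psi\le(\theta-\psi)\cos\psi$. Therefore
\[
D\psi\le-\big(2a-\tfrac14\big)\cos\theta\cos\psi+\tfrac12\cos^2\theta\le0,
\]
and $\Theta^-(\frac\pi2)\le\frac\pi2$.
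\end{proof}

\subsection{The $\Om$ system and the proof of Theorem \ref{thm1}}\label{sec:label}

For real $\ka,\la$ and $|E|<1$, let $\Om^\pm$ be the solutions of \eqref{Om} with $\Om^-(-\infty)=-\pi+\arccos E$ and $\Om^+(+\infty)=-\arccos E$. Put
\[
\Phi(E,\la):=\Om^-(0)-\Om^+(0).
\]
Then \eqref{bcOm} can be satisfied if and only if $\Phi=-2\pi N_\Om$. Let $\varrho(r)=R(r)^2/R(0)^2$, with $R$ computed from $\Om^-$ for $r<0$ and from $\Om^+$ for $r>0$. By \eqref{var},
\begin{equation}\label{dPhi}
\pd_\mu\Phi=\int_\R\varrho\;\pd_\mu F\,dr .
\end{equation}
In particular $\pd_\ka\Phi>0$, $\pd_E\Phi<0$ and, since $\varpi\ge a$, we have $a|\pd_\la\Phi|\le|\pd_E\Phi|$.

\begin{lem}\label{edge}
Let $\ga<0$. Then $\Phi(E,\la)\to\mp\infty$ as $E\to\pm1$, locally uniformly in $\la$.
\end{lem}

\begin{proof}
The reflection $r\mapsto-r$ shows that $\Phi$ is odd under $(E,\la,\ka)\mapsto(-E,-\la,-\ka)$, so consider $E\to1$. Since $\Phi$ is continuous and monotone in $E$, Dini's theorem allows us to fix $\la$.

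By \eqref{var}, $\Om^-$ decreases and $\Om^+$ increases with $E$. If the claim fails, then $\Om^+(0)$ has a finite limit as $E\to1$. So $\Om^+$ converges pointwise to a solution $\Om_1$ of \eqref{Om} with $E=1$. It lies above the solution $\Om^+$ for $E=0$, and hence it is bounded below on $[0,\infty)$. However,
\[
\Om_1'\le\frac{2\sqrt{r^2+\la^2}}{\varpi}-2+2\,\frac{a\ka+\ga r}{\varpi^2}=\frac{2\ga}{r}+O(r^{-2}),
\]
so $\Om_1(r)\to-\infty$ as $r\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $|\pd_E\la_{N_\Theta}|<a$, the function $E\mapsto\Phi(E,\la_{N_\Theta}(E))$ has negative derivative. By Lemma \ref{edge} it maps $(-1,1)$ onto $\R$. So it takes the value $-2\pi N_\Om$ exactly once. The monotonicity and the limits in $N_\Om$ follow, and smoothness follows from the implicit function theorem.
\end{proof}

The proof also shows that
\begin{equation}\label{sign}
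\operatorname{sgn}E_{\ka,N_\Theta,N_\Om}=\operatorname{sgn}\big(\Phi(0,\la_{N_\Theta}(0))+2\pi N_\Om\big).
\end{equation}
Thus a channel has threshold $N$ if and only if $-2\pi N<\Phi(0,\la_{N_\Theta}(0))<2\pi(1-N)$.

\subsection{The $\Om$ system at zero energy}

From now on $E=0$, and we write
\[
g=-\ga,\qquad n=\ka-\half\in\{0,1,2,\dots\},\qquad L=\la+a,\qquad \Phi_n(\la,g)=\Phi(0,\la).
\]
Unless stated otherwise, $\la$ and $g$ are arbitrary real numbers. Put $r=a\sinh\tau=a\tan\xi$ with $|\xi|<\frac\pi2$, and let a dot denote $d/d\tau=\varpi\,d/dr$. Then $\dot\xi=\cos\xi$, and $\phi:=\Om+\frac\pi2$ satisfies
\begin{align}
\dot\phi&=2a\tan\xi\sin\phi-2\la\cos\phi+2\ka\cos\xi-2g\sin\xi,\label{phi}\\
\dot R/R&=-a\tan\xi\cos\phi-\la\sin\phi.\label{Rdot}
\end{align}
The distinguished solutions $\phi^\pm(\tau;g)$ tend to $0$ at $\pm\infty$, and $\Phi_n=\phi^-(0)-\phi^+(0)$. By uniqueness and by \eqref{var},
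\begin{equation}\label{mono}
\phi^-(\tau;g)=-\phi^+(-\tau;-g),\qquad\qquad \pd_g\phi^\pm(\tau;g)>0\quad\text{for }\pm\tau\ge0 .
\end{equation}
The shifted angle $\chi:=\phi-\xi$ satisfies
\begin{equation}\label{chi}
\dot\chi=2\sin\xi\,(L\sin\chi-g)+2B\cos\chi+2n\cos\xi,
\end{equation}
where
\[
B:=\frac{a}{\cos\xi}-L\cos\xi=(a\tan^2\xi-\la)\cos\xi .
\]

The point of this shift is that $\chi$ is the Pr\"ufer angle of a system whose coefficients are linear in $r$, namely
\begin{equation}\label{PQ}
\begin{aligned}
r(P'-P)-nP&=aQ'-(g+\la)Q,\\
r(Q'+Q)-nQ&=-aP'+(g-\la)P.
\end{aligned}
\end{equation}
Indeed, solving \eqref{PQ} for the derivatives gives
\begin{equation}\label{PQ2}
\begin{aligned}
\dot P&=(n\sin\xi+g\cos\xi+B)P+\big(n\cos\xi-(L+g)\sin\xi\big)Q,\\
\dot Q&=(n\sin\xi+g\cos\xi-B)Q-\big(n\cos\xi+(L-g)\sin\xi\big)P.
\end{aligned}
\end{equation}
It follows that the solutions of \eqref{chi} are the functions
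\begin{equation}\label{arg}
\chi=2\arg(Q+iP)-\tfrac\pi2,
\end{equation}
where $(P,Q)$ is a nonzero real solution of \eqref{PQ}.

\subsection{A polynomial obstruction to zero-energy states}

Put $\nu=a-g$. Starting from $p_{-1}=q_0=0$ and $p_0=1$, define $q_1,p_1,\dots,q_n,p_n$ and $C_n$ successively by
\begin{equation}\label{rec}
\begin{aligned}
2(n-j)\,q_{j+1}&=jq_j-(\la+\nu)p_j-ap_{j-1}&&(0\le j<n),\\
j\,p_j&=(\la-\nu)q_j-aq_{j-1}&&(1\le j\le n),\\
2C_n&=(\la+\nu)p_n+ap_{n-1}-nq_n .
\end{aligned}
\end{equation}
For example, $2C_0=L-g$ and $4C_1=(\la+\nu)(\nu^2-\la^2+1)+2a$. By induction, $q_j$ has degree $2j-1$ in $\nu$ with negative leading coefficient, and $p_j$ has degree $2j$ with positive leading coefficient. So $C_n$ is a polynomial in $g$ of odd degree $2n+1$ that tends to $-\infty$ as $g\to+\infty$. Let $g_n^\sharp=g_n^\sharp(a,\la)$ be its largest real root. Then $C_n\le0$ for $g\ge g_n^\sharp$, and $g_0^\sharp=L$.

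\begin{prop}\label{flux}
If $\Phi_n(\la,g)\in2\pi\Z$, then $C_n>0$.
\end{prop}

\begin{proof}
By hypothesis, \eqref{chi} has a solution with $\chi(-\infty)=\frac\pi2$ and $\chi(+\infty)\in-\frac\pi2+2\pi\Z$. Let $(P,Q)$ be a corresponding real solution of \eqref{PQ}. Then $Q/P\to0$ at $-\infty$ and $P/Q\to0$ at $+\infty$. In the variable $r$, the coefficient matrix of \eqref{PQ2} tends to $\mathrm{diag}(1,-1)$ at both ends. Hence $P$, $Q$, $P'$, $Q'$ are $O(e^{-(1-\varepsilon)|r|})$ for every $\varepsilon>0$.

The two-sided Laplace transform
\[
Y(s)=\big(\hat P(s),\hat Q(s)\big)=\int_\R e^{-sr}\big(P(r),Q(r)\big)\,dr
\]
is therefore holomorphic for $|\re s|<1$. It is real on $(-1,1)$, bounded on the imaginary axis, and not identically zero. By \eqref{PQ},
\begin{equation}\label{lap}
\begin{aligned}
(1-s)\hat P'&=(n+1)\hat P+(as-g-\la)\hat Q,\\
(1+s)\hat Q'&=-(n+1)\hat Q+(as-g+\la)\hat P.
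\end{aligned}
\end{equation}
The only finite singular points of this system are $s=\pm1$. Continue $Y$ through the upper half-plane to the interval $(1,\infty)$, and consider there the flux
\[
W(s):=\im\big(\hat P\,\overline{\hat Q}\big)=\det(\im Y,\re Y).
\]
It is the Wronskian of two real solutions of \eqref{lap}, so its sign is constant on $(1,\infty)$. We compute this sign at both ends.

\emph{Near $s=\infty$.} The coefficient matrix of \eqref{lap} is holomorphic at infinity. Its value there has the distinct eigenvalues $\pm ia$, with eigenvectors $(1,\mp i)$. By the standard theorem on irregular singular points of rank one \cite[Theorem 12.3]{Wasow}, in any sector of opening less than $\pi$ there is a basis of solutions of the form
\[
Y_\pm(s)=e^{\pm ias}s^{\beta_\pm}\big((1,\mp i)+O(1/s)\big)
\]
with constants $\beta_\pm$. Take a sector containing $0\le\arg s\le\frac\pi2$. On the positive imaginary axis $Y_+$ decays and $Y_-$ grows exponentially, so $Y$ is a nonzero multiple of $Y_+$. Thus $W=|\hat P|^2(1+o(1))>0$ for large real $s$.

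\emph{Near $s=1$.} Put $z=s-1$. This is a regular singular point with exponents $0$ and $-n-1$. By the Frobenius method \cite[Chapter 4]{CL} there is a basis of solutions consisting of a holomorphic solution $Y_0$, whose second component equals $1$ at $z=0$, and a solution
\[
Y_1=U+C\log(1-s)\,Y_0,\qquad U=\sum_{j\ge0}(p_j,q_j)\,z^{j-n-1},\quad(p_0,q_0)=(1,0).
\]
All coefficients may be taken real. Comparing the coefficients of $z^{j-n-1}$ in \eqref{lap} for $0\le j\le n$ gives exactly the relations \eqref{rec}, with $C=C_n$.

Since $Y$ is real on $(-1,1)$, we have $Y=AY_1+A_0Y_0$ with real $A,A_0$. When $s$ passes above the point $1$, $\log(1-s)$ turns into $\ln z-i\pi$. For small $z>0$ we therefore have $\im Y=-\pi C_nAY_0$, and
\[
W=\pi C_nA^2\det(U,Y_0)=\pi C_nA^2z^{-n-1}\big(1+O(z)\big).
\]
Since $W>0$, it follows that $C_n>0$.
\end{proof}

At a root of $C_n$ the solution $\phi^-$ is elementary. This allows us to count its windings.

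\begin{prop}\label{strong}
For all $g\ge g_n^\sharp$ we have $2\pi n<\Phi_n(\la,g)<2\pi(n+1)$. Moreover
\begin{equation}\label{atsharp}
\phi^-(0;g_n^\sharp)\le2\pi n+\tfrac\pi2,\qquad\phi^+(0;g_n^\sharp)<\tfrac\pi2,
\end{equation}
and, if $\la\ne0$,
\begin{equation}\label{gsharp}
g_n^\sharp\le|\la|+a+n\sqrt{a/|\la|}.
\end{equation}
\end{prop}

\begin{proof}
Let $g=g_n^\sharp$. With $(P,Q)=e^r(p,q)$, the system \eqref{PQ} becomes
\[
rp'-np=aq'+(\nu-\la)q,\qquad rq'+2rq-nq=-ap'-(\nu+\la)p .
\]
Since $C_n=0$, the relations \eqref{rec} say that $(p,q)=\sum_{j=0}^n(p_j,q_j)\,r^{n-j}/(n-j)!$ is a solution. Write
\[
q+ip=\frac{i}{n!}\prod_{j=1}^n(r-r_j).
\]
No $r_j$ is real, because a nonzero solution of \eqref{PQ2} cannot vanish. By \eqref{arg},
\begin{equation}\label{elem}
\chi(r)=\frac\pi2+2\sum_{j=1}^n\int_{-\infty}^r\frac{\im r_j}{|r'-r_j|^2}\,dr'
\end{equation}
solves \eqref{chi}. Since $\chi+\xi\to0$ at $-\infty$, we have $\chi+\xi=\phi^-$. Hence $\phi^-(+\infty)=(2w_n+1)\pi$, where $w_n=\sum_j\operatorname{sgn}\im r_j$. Note that $w_n\le n$ and $w_n\equiv n\pmod 2$.

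The difference $\phi^--\phi^+$ tends to $(2w_n+1)\pi$ at $+\infty$. By uniqueness of solutions it never takes a value in $2\pi\Z$. So
\begin{equation}\label{wn}
2\pi w_n<\Phi_n(\la,g)<2\pi(w_n+1)
\end{equation}
at $g=g_n^\sharp$. By Proposition \ref{flux} and continuity, \eqref{wn} persists for all $g\ge g_n^\sharp$.

Now keep $a,\la$ fixed and take $g$ large. For $n\ge1$ we have $\Phi_n>\Phi_{n-1}$, because $\pd_\ka\Phi>0$. So $w_n\ge w_{n-1}$, and by parity $w_n\ge w_{n-1}+1$. Since $w_0=0$ and $w_n\le n$, we conclude that $w_n=n$. This proves the first assertion.

The first inequality in \eqref{atsharp} follows from \eqref{elem}, and the second follows from the first and $\Phi_n>2\pi n$. Finally, $w_n=n$ means that all $r_j$ lie in the upper half-plane, so $\dot\chi\ge0$. By \eqref{phi}, for all $\xi$,
\[
0\le\half\dot\chi\le\sqrt{a^2\tan^2\xi+\la^2}+n\cos\xi-g_n^\sharp\sin\xi .
\]
The choice $\tan\xi=\sqrt{|\la|/a}$ gives \eqref{gsharp}.
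\end{proof}

\subsection{The case $\ka=\frac12$}

When $n=0$, the problems on the two sheets reduce to one and the same Riccati equation. For $L>|g|$ and $x\ge0$ put
\begin{equation}\label{defu}
\sigma=\sqrt{L^2-g^2},\qquad u(x)=2L\arctan x-2ax .
\end{equation}

\begin{prop}\label{half}
Let $g\ge0$.
\begin{itemize}
\item[\rm(a)] $\Phi_0(\la,g)>-\pi$ for all $\la$, and $\Phi_0(\la,g)>0$ for $\la\le0$.
\item[\rm(b)] If $\Phi_0(\la,g)\ge0$ and $\tilde\la\le\la$, then $\Phi_0(\tilde\la,g)\ge0$.
\item[\rm(c)] If $g<L$ and $\Phi_0(\la,g)\ge0$, then $\displaystyle\ \sigma\int_0^\infty\frac{2x}{1+x^2}\max\{\sinh u(x),0\}\,dx\le1$.
\item[\rm(d)] If $\Phi_0(\la,g)=0$, then $g<L$ and $\displaystyle\ \sigma\int_0^\infty\frac{x}{1+x^2}\,e^{u(x)}\,dx\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
For $g\ge L$, Proposition \ref{strong} gives $\Phi_0>0$. So we may assume $g<L$, and in (b) also $g<\tilde L:=\tilde\la+a$. Put $\chi^\pm=\phi^\pm-\xi$.

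The constant barriers $\pm\frac\pi2$ for \eqref{chi} have $D\psi=2\sin\xi\,(\pm L-g)$. Hence $|\chi^+|<\frac\pi2$ for $\tau\ge0$, and the same is true with $-g$ in place of $g$. By \eqref{mono}, $|\Phi_0|<\pi$. Define $\eta>0$ on $[0,\infty)$ by
\[
\tan\Big(\frac{\chi^+}2+\frac\pi4\Big)=\sqrt{\frac{L+g}{L-g}}\;\eta .
\]
Then \eqref{chi} and its boundary condition become
\begin{equation}\label{eta}
\dot\eta=\sigma\sin\xi\,(\eta^2-1)+2B\eta,\qquad\eta(+\infty)=0 .
\end{equation}
This problem is even in $g$, so by uniqueness $g$ and $-g$ lead to the same $\eta$. Using \eqref{mono} again, we get
\[
\tan\Big(\frac{\chi^-(0)}2+\frac\pi4\Big)=\sqrt{\frac{L+g}{L-g}}\;\frac1{\eta(0)} .
\]
Therefore
\begin{equation}\label{sgneta}
\operatorname{sgn}\Phi_0=\operatorname{sgn}\big(1-\eta(0)\big).
\end{equation}

There is $\tau_0\ge0$ such that $B<0$ on $[0,\tau_0)$ and $B>0$ on $(\tau_0,\infty)$. The barrier $1$ for \eqref{eta} has $D\psi=2B$, so $\eta<1$ on $[\tau_0,\infty)$. If $\la\le0$, then $\tau_0=0$, and (a) follows. On $[0,\tau_0)$ we have $\dot\eta<0$ wherever $\eta=1$. Consequently
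\begin{equation}\label{le1}
\Phi_0\ge0\quad\Longrightarrow\quad\eta\le1\ \text{ on }[0,\infty).
\end{equation}

For (b), use $\eta$ as a barrier for the equation \eqref{eta} that belongs to $\tilde\la$. By \eqref{le1},
\[
D\eta=(\sigma-\tilde\sigma)\sin\xi\,(1-\eta^2)+2(L-\tilde L)\,\eta\cos\xi\ge0 .
\]
So $\tilde\eta(0)\le\eta(0)\le1$, and \eqref{sgneta} applies.

For (c) and (d), put $x=\tan\xi$. Then $\dot u=-2B$, so $\frac{d}{d\tau}(e^u\eta)=-\sigma\sin\xi\;e^u(1-\eta^2)$ and
\[
\eta(0)=\sigma\int_0^\infty\frac{x}{1+x^2}\,e^{u}\,(1-\eta^2)\,dx .
\]
If $\Phi_0=0$, then $\eta(0)=1$, which gives (d). If $\Phi_0\ge0$, then $e^u\eta$ is nonincreasing by \eqref{le1}. Hence $\eta\le\min\{1,e^{-u}\}$ and $e^u(1-\eta^2)\ge2\max\{\sinh u,0\}$, which gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{prop}\label{global}
Let $|\la|\ge\ka$ and $g\ge0$.
\begin{itemize}
\item[\rm(a)] If $\la<0$, then $0<\Phi_n<2\pi(n+1)$. If $\la>0$, then $-\pi<\Phi_n<2\pi(n+1)$.
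\item[\rm(b)] Suppose $g^2\le\la^2-\ka^2$. Then $\Phi_n<2\pi$ if $\la<0$, and $\Phi_n<0$ if $\la>0$.
\end{itemize}
\end{prop}

\begin{proof}
The lower bounds in (a) follow from $\Phi_n\ge\Phi_0$ and Proposition \ref{half}(a). For the rest we use constant barriers for \eqref{phi}, namely $\psi=0$ if $\la>0$ and $\psi=\pm\pi$ if $\la<0$. In each case
\[
\half D\psi=-|\la|+\ka\cos\xi-g\sin\xi .
\]
This is negative for $\tau>0$. Hence $\phi^+(0)>0$ if $\la>0$, and $\phi^+(0)>-\pi$ if $\la<0$. Under the hypothesis of (b) it is also nonpositive for $\tau\le0$. Then $\phi^-(0)\le0$ if $\la>0$, and $\phi^-(0)\le\pi$ if $\la<0$. This proves (b).

For $g\ge g_n^\sharp$ the upper bound in (a) is part of Proposition \ref{strong}. For $0\le g<g_n^\sharp$, \eqref{mono} and \eqref{atsharp} give $\phi^-(0;g)<2\pi n+\frac\pi2$. Since $\phi^+(0;g)>-\pi$, we get $\Phi_n<2\pi n+\frac{3\pi}2$.
\end{proof}

\begin{prop}\label{cross}
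Let $\la>0$ and $g>0$. If $\Phi_n(\la,g)=0$, then $\pd_g\Phi_n(\la,g)>0$.
\end{prop}

\begin{proof}
Here $\phi^-=\phi^+=:\phi$. Normalize $R(0)=1$. By \eqref{dPhi},
\[
\pd_g\Phi_n=2\int_0^\infty\tanh\tau\,\big(R(-\tau)^2-R(\tau)^2\big)\,d\tau,
\]
so it suffices to show that $R(-\tau)>R(\tau)$ for $\tau>0$.

For $\tau\ge0$ write $a\tan\xi+i\la=Me^{i\alpha}$, where $M>0$ and $\alpha$ decreases from $\frac\pi2$ to $0$. Put
\[
\delta=\half\big(\phi(\tau)+\phi(-\tau)\big),\qquad\zeta=\half\big(\phi(\tau)-\phi(-\tau)\big)-\alpha .
\]
Both functions tend to $0$ as $\tau\to\infty$. From \eqref{phi} and \eqref{Rdot},
\begin{gather*}
\dot\delta=2M\cos\zeta\sin\delta-2g\sin\xi,\qquad
\dot\zeta=2M\sin\zeta\cos\delta+(2\ka\cos\xi-\dot\alpha),\\
\frac{d}{d\tau}\ln\frac{R(-\tau)}{R(\tau)}=-2M\sin\zeta\sin\delta .
\end{gather*}
It remains to show that $0<\delta<\pi$ and $-\pi<\zeta<0$.

By \eqref{mono}, $2\delta=\phi^+(\tau;g)-\phi^+(\tau;-g)>0$. By Proposition \ref{strong} we have $g<g_n^\sharp$, so $\delta(0)=\phi^+(0;g)<\frac\pi2$ by \eqref{mono} and \eqref{atsharp}. Since $\dot\delta<0$ wherever $\delta=\pi$ and $\tau>0$, it follows that $\delta<\pi$.

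Next, $\zeta(0)=-\frac\pi2$ and $2\ka\cos\xi-\dot\alpha>0$, so $\zeta$ can cross multiples of $\pi$ only upward. Hence $\zeta>-\pi$. If $\zeta$ reached $0$, it would stay positive afterwards. For large $\tau$ both $\zeta$ and $\delta$ are small, so we would have $\zeta>0$ and $\dot\zeta>0$ there. This contradicts $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{flip} we may take $\ka>0$, so that $\Ns=-n\le\Nw$. The claims about $\la=\la_{N_\Theta}(0)$ are contained in Proposition \ref{ang}. Note that $\la$ does not depend on $\ga$. By \eqref{sign}, Proposition \ref{global}(a) gives (ii). Combined with Proposition \ref{global}(b), it gives the first half of (i). Proposition \ref{strong} gives the second half.

If $\la>0$, the channel has threshold $\Nw=1$ if and only if $\Phi_n<0$. By (i), $\Phi_n$ is negative for small $g>0$ and positive for large $g$. By Proposition \ref{cross} it has exactly one positive zero $g_c$. This proves (iii). The last assertion follows from (i), (ii) and the continuity of the energies in $\ga$.
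\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We first show that the channels with $|\ka|\ge\frac32$ play no role in the range of interest.

\begin{prop}\label{higher}
Suppose $0<g\le1$, or else $0<g\le\frac32$ and $a\le\frac3{10}$. Then every channel with $\ka\ge\frac32$ has threshold $\Nw$.
\end{prop}

\begin{proof}
Let $\la=\la_{N_\Theta}(0)$ and $n\ge1$. By Proposition \ref{global}(a), we need to show that $\Phi_n<2\pi$ if $\la<0$, and that $\Phi_n<0$ if $\la>0$.

\emph{Case $\la=-\Lambda<0$.} For $0\le\beta<\frac\pi2$ consider the barrier $\psi=\xi+\pi+\beta$ for \eqref{phi}. Both of its limits lie in $(0,2\pi)$. If $D\psi\le0$ on $\R$, then $\phi^-(0)<\psi(0)<\phi^+(0)+2\pi$, as required. With $x=\tan\xi$, equation \eqref{chi} gives
\[
\frac{D\psi}{2\cos\xi}=-ax^2\cos\beta+\big((\Lambda-a)\sin\beta-g\big)x-(\Lambda\cos\beta-n).
\]
Recall that $\Lambda>n+\half\ge\frac32$. For $\beta=0$ the quadratic is nonpositive if $g^2\le4a(\Lambda-n)$. This covers $g\le1$, $a\ge\half$.

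In the remaining cases we have
\begin{equation}\label{cond}
g^2(1+a/3)\le\Lambda^2-n^2 .
\end{equation}
Indeed, for $g\le1$ and $a\le\half$ the left side is at most $\frac76$ and the right side exceeds $\frac54$. For $g\le\frac32$ and $a\le\frac3{10}$ the left side is at most $2.475$, and the right side is at least $2n+1-a\ge2.7$ by Proposition \ref{ang}(b). Now take $\sin\beta=g/\Lambda$ and put $b=\Lambda\cos\beta>n$. The quadratic is nonpositive if $ag^2\le4\Lambda b(b-n)$. This holds because \eqref{cond} gives
\[
ag^2\le3(b^2-n^2)\le6b(b-n).
\]

\emph{Case $\la>0$.} Here $\la>n+1$, so $\la^2-\ka^2>n+\frac34$. Proposition \ref{global}(b) leaves only the case $n=1$, $\la>2$, $1\le g\le\frac32$, $a\le\frac3{10}$.

For $\tau\ge0$ take $\psi=\arcsin(\frac35\cos\xi)$. Then $\cos\psi\ge\frac45$ and $\dot\psi\ge-\frac34\sin\xi$, so
\[
\half D\psi\le-\tfrac85+\tfrac32+\big(\tfrac35a+\tfrac38-g\big)\sin\xi<0 .
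\]
Hence $\phi^+(0)>\arcsin\frac35$.

For $\tau\le0$ put $\xi_0=-\arccos\frac5{13}$, $y=\xi-\xi_0$, and $\psi=\half\max\{y,0\}$. Where $y<0$ we have $\half D\psi\le-2+\frac32\cdot\frac{17}{13}<0$. Where $y>0$ we use the inequality $2\cos\frac y2\ge1.4+0.6\cos y$, valid on $[0,\frac\pi2]$, and find
\begin{align*}
\half D\psi&\le-2\cos\tfrac y2+\tfrac54\cos\xi-\tfrac32\sin\xi
=-2\cos\tfrac y2+\tfrac{97}{52}\cos y+\tfrac{30}{52}\sin y\\
&\le-1.4+1.27\cos y+0.58\sin y<0,
\end{align*}
since $1.27^2+0.58^2<1.4^2$. Hence $\phi^-(0)<\half|\xi_0|=\arcsin\frac2{\sqrt{13}}<\arcsin\frac35$, and $\Phi_1<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\la_N$ denote the angular eigenvalues for $\ka=\half$ and $E=0$. Then $g_c(a)$ is the positive zero of $\Phi_0(\la_{-1},\cdot)$. It is continuous in $a$ by Proposition \ref{cross} and the implicit function theorem. By Propositions \ref{half}(d) and \ref{ang}(b),
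\[
g_c(a)<a+\la_{-1}\le a+\sqrt{1+a+a^2}.
\]
In particular $g_c(a)<\frac32$ for $a\le\frac3{10}$.

(i) If $g\ge g_c(a)$, the channel $(\half,-1)$ does not have threshold $\Nw$. Let $g<g_c(a)$. By Proposition \ref{half}(b), $\Phi_0(\la_N,g)<0$ for all $N\le-1$, so these channels have threshold $\Nw$. The channels $(\half,N)$ with $N\ge0$ always have threshold $\Nw=\Ns=0$, by Theorem \ref{thm2}(ii). Proposition \ref{higher} covers $\ka\ge\frac32$, and \eqref{sym} covers $\ka<0$.

(ii) We estimate $g_c(a)$ from above and from below.

\emph{Upper bound for small $a$.} Apply Proposition \ref{half}(d) with $L=a+\la_{-1}=1+O(a)$ and $g=g_c(a)$. For some constant $K$ and all small $a$,
\[
1\le\sigma e^{\pi L}\int_0^\infty\frac{x\,e^{-2ax}}{1+x^2}\,dx\le K\sigma\ln\frac1a .
\]
Therefore
\[
g_c(a)^2=L^2-\sigma^2\le1+O(a)-\frac1{(K\ln a)^2},
\]
and $g_c(a)<1$ for all sufficiently small $a$.

\emph{Lower bound for $a\ge\frac38$.} Propositions \ref{global}(b) and \ref{ang}(c) give $g_c(a)^2>\frac{81}{64}-\frac14>1$.

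\emph{Lower bound for $a\le\frac38$.} Suppose $g_c(a)\le g<1$. Since $\la_{-1}>1$, Proposition \ref{half}(b) gives $\Phi_0(1,g)\ge0$. Proposition \ref{half}(c) with $L=1+a$ then gives
\begin{equation}\label{crit}
\sigma J(a)\le1,\qquad J(a):=\int_0^\infty\frac{2x}{1+x^2}\max\{\sinh u(x),0\}\,dx,
\end{equation}
where $\sigma^2\ge2a+1-g^2$ and $u(x)=2\arctan x-2a(x-\arctan x)$. The function $u$ decreases with $a$, and $J(a)\to\infty$ as $a\to0$ by monotone convergence. So \eqref{crit} fails for fixed $g<1$ and small $a$. Hence $g_c(a)\to1$ as $a\to0$.

Now let $g=0.9999$. Since $u$ is concave in $x$, any $u_0>0$ with $u_0\le\min\{u(x_1),u(x_2)\}$ gives
\[
J(a)\ge\sinh u_0\;\ln\frac{1+x_2^2}{1+x_1^2}.
\]
In each row of the following table, $u$ is evaluated at the largest value of $a$, and $\sigma$ at the smallest.
\[
\begin{array}{c|c|c|c|c}
\text{range of }a&[x_1,x_2]&u_0&J\ge&\sigma\ge\\ \hline
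(0,\,10^{-4}]&[3,\,3000]&2.49&82&0.014\\
{[10^{-4},\,10^{-3}]}&[3,\,300]&2.49&54&0.019\\
{[10^{-3},\,10^{-2}]}&[3,\,30]&2.4&24&0.044\\
{[10^{-2},\,10^{-1}]}&[1,\,8]&1.5&7.4&0.14\\
{[10^{-1},\,3/8]}&[1,\,3]&1.18&2.3&0.44
\end{array}
\]
In every row $\sigma J>1$, which contradicts \eqref{crit}. Hence $g_c(a)>0.9999$.

To summarize, the continuous function $g_c$ exceeds $0.9999$ everywhere, exceeds $1$ for $a\ge\frac38$, tends to $1$ as $a\to0$, and is less than $1$ for small $a$. So it attains a minimum $g_*\in(0.9999,1)$. If $g<g_*$, the spectrum is hydrogenic for all $a$ by (i). If $g\ge g_*$, it is not hydrogenic at a minimizing radius, by Theorem \ref{thm2}(iii).
\end{proof}

\section{Connection with the hydrogenic spectra}\label{sec:hyd}

For a nucleus of atomic number $Z$ one has $\ga=-Z\alpha_{\mathrm S}$ with $\alpha_{\mathrm S}\approx1/137.036$. The range treated in \cite{KLT} is $Z\le68$. Since $137\alpha_{\mathrm S}<0.9998$, Theorem \ref{thm3} shows that the spectrum is hydrogenic for all $Z\le137$ and all ring radii. On the other hand, $138\alpha_{\mathrm S}>1.007>g_c(a)$ whenever $a\le0.004$. For such radii, which include the scale $\alpha_{\mathrm S}/4\pi$ of the electron's anomalous magnetic moment, the spectrum is therefore hydrogenic if and only if $Z\le137$.

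In the dictionary of \cite[section 4]{KLT}, $\ka$ is the magnetic quantum number $m_j$ and $N_\Om$ is the radial quantum number. By Theorem \ref{thm2}, a level that is positive at weak coupling stays positive for all $\ga<0$ if and only if
\[
N_\Om+m_j>0 .
\]
Otherwise it is negative for all large $|\ga|$. In particular the levels $2s_{1/2}$ and $2p_{1/2}$, and the level $1s_{1/2}$ with $m_j=\half$, never reach zero. This is consistent with the positive oscillating curves computed in \cite[section 5.3]{KLT}. The level $1s_{1/2}$ with $m_j=-\half$ behaves differently. By \eqref{sym} it vanishes exactly once, at $|\ga|=g_c(a)$, and at that coupling the gap between the positive and the negative spectrum closes.

\section{Summary and Outlook}

We have classified the z$G$KN bound states for all $a>0$ and $\ga<0$, and we have found all levels that pass through zero. In each channel the threshold moves from its hydrogenic value to $\half-\ka$ within an explicit window of couplings. The optimal bound on $|\ga|$ in the theorem of \cite{KLT} is $g_c(a)$ for each $a\le\frac3{10}$, and the optimal bound valid for all radii is $g_*\in(0.9999,1)$.

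Two questions about the zero crossings are not settled here. First, among the levels that change sign, we have proved that the zero is unique only for those with $N_\Om=0$. This covers all crossings with $|\ka|=\half$, and we expect the same for the others. Second, for $a>\frac3{10}$ and $|\ga|>1$ we have not determined which channel is the first to leave its hydrogenic threshold. The limit $a\to0$ of the eigenvalues and their behavior as $\ga\to-\infty$, both raised in \cite{KLT}, are also not addressed by our results.

\end{document}
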